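\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}
\title[Algebraic independence of polyharmonic weak Maass forms]{Algebraic independence of polyharmonic weak Maass forms and of their holomorphic parts}
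\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsusaka constructed a basis for the polyharmonic weak Maass forms on $\SL(\Z)$. We strengthen its linear independence in two ways. Once an explicit list of redundant members of depth at most $3/2$ is removed, the basis is algebraically independent over the quasimodular forms and their conjugates. Moreover, the holomorphic parts of the remaining members of positive weight satisfy no algebraic differential relation. Both results follow from necessary and sufficient criteria for general Fuchsian groups, real weights and arbitrary eigenvalues. As a corollary, Ramanujan's mock theta function $f(q)$ satisfies no algebraic differential equation.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}
Let $z=x+iy$ lie in the upper half plane $\HH$, and put $q:=e^{2\pi iz}$. The simplest harmonic Maass form which is not holomorphic is $E_2^*(z)=E_2(z)-3/(\pi y)$. Its holomorphic part is governed by Ramanujan's equations
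\begin{align*}
q\frac{dE_2}{dq}=\frac{E_2^2-E_4}{12},\quad q\frac{dE_4}{dq}=\frac{E_2E_4-E_6}{3},\quad q\frac{dE_6}{dq}=\frac{E_2E_6-E_4^2}{2},
\end{align*}
and Mahler \cite{Mah} proved that $z,q,E_2,E_4,E_6$ are algebraically independent. In this paper we ask which polynomial and differential relations hold when $E_2^*$ is replaced by arbitrary polyharmonic weak Maass forms.\\

Put $\xi_k:=2iy^k\overline{\partial/\partial\bar z}$ and $\Delta_k:=-\xi_{2-k}\circ\xi_k$. For $k\in2\Z$ and $r\in\frac12\Z_{\ge0}$, the space $H_k^{r,!}$ of polyharmonic weak Maass forms of depth $r$ consists of the smooth functions of weight $k$ for $\SL(\Z)$ which are $O(e^{\alpha y})$ as $y\to\infty$ for some $\alpha$, and which are killed by the $2r$-fold composition $\cdots\circ\xi_{2-k}\circ\xi_k$. Thus $H_k^{1/2,!}=M_k^!$ is the space of weakly holomorphic forms. For $m\ne0$, consider the Maass-Poincar\'e series
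\begin{align*}
P_{k,m}(z,s):=\sum_{\gamma\in\SL(\Z)_\infty\backslash\SL(\Z)}\Bigl((4\pi y)^{-\frac k2}M_{\mathrm{sgn}(m)\frac k2,s-\frac12}(4\pi|m|y)e^{2\pi imx}\Bigr)\Big|_k\gamma .
\end{align*}
We write $F_{k,m,r}$ for its $r$-th Taylor coefficient at $s=1-k/2$ if $k\le0$, and $G_{k,m,r}$ for that at $s=k/2$ if $k\ge2$. For $m=0$ we take instead the Taylor coefficients of the doubly completed Eisenstein series of Lagarias-Rhoades \cite{LR}. Write $k=12\ell_k+k'$ with $k'\in\{0,4,6,8,10,14\}$, let $q^{-m}+\sum_{n>\ell_k}a_k(m,n)q^n$ ($m\ge-\ell_k$) be the Duke-Jenkins basis \cite{DJ} of $M_k^!$, and set
\begin{align*}
\tilde F_{k,m,r}&:=|m|^{-\frac k2}F_{k,m,r}+\sum_{\ell_k<n<0}a_k(-m,n)|n|^{-\frac k2}F_{k,n,r},&\tilde F_{0,0,r}&:=F_{0,0,r},\\
\tilde G_{k,m,r}&:=m^{\frac k2-1}G_{k,m,r}-\sum_{0<n\le\ell_k}a_k(-n,m)n^{\frac k2-1}G_{k,n,r},&\tilde G_{2,0,r}&:=G_{2,0,r}.
\end{align*}
Matsusaka proved the following.

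\begin{thm}\cite[Theorem 1.4]{M1}\label{Mthm}
Let $r\ge1$ be an integer and $k\in2\Z$. Bases of $H_k^{r,!}/H_k^{r-1/2,!}$ and of $H_k^{r-1/2,!}/H_k^{r-1,!}$ are given, respectively, by
\begin{enumerate}
\item $\{F_{k,m,r-1}\mid m>\ell_k\}$ and $\{\tilde F_{k,m,r-1}\mid m\le\ell_k\}$ if $k\le0$,
\item $\{\tilde G_{k,m,r}\mid m>\ell_k\}$ and $\{G_{k,m,r-1}\mid m\le\ell_k\}$ if $k\ge2$.
\end{enumerate}
\end{thm}

We collect these functions for all $k$ and $r$, and delete
\begin{itemize}
\item the members of depth $1/2$,
\item the $F_{k,m,0}$ with $k\le0$ and $m\ge-\ell_k$,
\item the $G_{k,m,1}$ with $k\ge2$ and $m<-\ell_k$, including $\tilde G_{2,0,1}=\frac\pi3E_2^*$.
\end{itemize}
Let $\cG$ be the remaining set. If $f=\sum_na(n,y)e^{2\pi inx}$ is a polyharmonic weak Maass form, then for sufficiently large $n_0$ we define its holomorphic part by
\begin{align}\label{holdef}
f^{\hol}(z):=\sum_{n>n_0}c_f(n)q^n,\qquad c_f(n):=\lim_{y\to\infty}e^{2\pi ny}a(n,y).
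\end{align}
Up to finitely many terms, which do not affect our statements, this is the holomorphic part defined in \cite{M2}, and in depth one it is the usual mock modular form.

We measure independence over three fields. The first is
\begin{align*}
\cK_0:=\C(z,\bar z,E_2,E_4,E_6,\overline{E_2},\overline{E_4},\overline{E_6}).
\end{align*}
For the second, we replace $\bar z$ by an independent variable $w$ in the lower half plane $\HH^-$. All our forms extend holomorphically to $\HH\times\HH^-$ (Lemma \ref{ext}). Let $\cM_z$ and $\cM_w$ be the fields of meromorphic functions on $\HH$ and $\HH^-$. We denote by $\cK$ the field of meromorphic functions on $\HH\times\HH^-$ which satisfy an algebraic differential equation in $z$ over $\cM_z(w)$, and one in $w$ over $\cM_w(z)$. It contains every holomorphic and every antiholomorphic function on $\HH$, as well as $y^s$, $\log y$ and the Whittaker functions of $y$. The third is the field $\cD\subset\cM_z$ of all solutions of algebraic differential equations over $\C$. It contains $z$, the powers of $q$, and the quasimodular forms of every level.

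\begin{thm}\label{Main1}
The set $\cG$ has the following properties.
\begin{enumerate}
\item It is algebraically independent over $\cK_0$. Every polyharmonic weak Maass form is the sum of a $\C$-linear combination of members of $\cG$ and a form in $\cK_0$.
\item The members $F_{k,m,0}$ with $|m|<-\ell_k$ and $\tilde F_{0,0,1}$ lie in $\cK$. All the others together are algebraically independent over $\cK$.
\item The series $g^{\hol}$, where $g$ runs over the members of $\cG$ of weight $\ge2$, and all their derivatives are algebraically independent over $\cD$. If $f\in H_k^{r,!}$, then $f^{\hol}$ $(k\ge2)$ or its $(1-k)$-th derivative $(k\le0)$ is a $\C$-linear combination of these series modulo $\cD$.
\end{enumerate}
\end{thm}

This is a special case of two general criteria. Let $\Gamma$ be a subgroup of the universal cover of $\SL(\R)$ whose image in $\mathrm{PSL}_2(\R)$ is a non-elementary Fuchsian group. Each $\gamma\in\Gamma$ comes with a branch of $\log(cz+d)$, so that $f|_k\gamma$ is defined for $k\in\R$. Multiplier systems with finite image are covered by passing to their kernels. A \emph{form} of weight $k$ is a smooth function $f$ on $\HH$ such that $f|_k\gamma=f$ for $\gamma\in\Gamma$, and $p(\Delta_k)f=0$ for some polynomial $p\ne0$. It is \emph{weak} if it is $O(e^{\alpha y})$ at every cusp. Let $\cA_k$ be the space of forms of weight $k$, and $\cA:=\bigoplus_k\cA_k$. With the Maass operators
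\begin{align*}
R:=\frac{\partial}{\partial z}+\frac{k}{z-\bar z},\qquad L:=(z-\bar z)^2\frac{\partial}{\partial\bar z},
\end{align*}
we define the graded subspaces
\begin{align*}
\cN^+&:=\{f\in\cA\mid L^jf=0\text{ for some }j\},&\cE^+&:=\{f\in\cA\mid R^jf\in\cN^+\text{ for some }j\},\\
\cN^-&:=\{f\in\cA\mid R^jf=0\text{ for some }j\},&\cE^-&:=\{f\in\cA\mid L^jf\in\cN^-\text{ for some }j\},
\end{align*}
and put $\cN:=\cN^++\cN^-$ and $\cE:=\cE^+\cap\cE^-$. Here $\cN^+$ and $\cN^-$ are the rings of nearly holomorphic and nearly antiholomorphic forms.

\begin{thm}\label{Main2}
Suppose that $\Gamma\backslash\HH$ has finite area and a cusp at $\infty$. Let $f_1,\dots,f_\nu$ be weak forms of arbitrary real weights. Then $f_1^{\hol},\dots,f_\nu^{\hol}$ are algebraically independent over $\cD$ if and only if $f_1,\dots,f_\nu$ are linearly independent over $\C$ modulo $\cE^+$.
\end{thm}

\begin{thm}\label{Main3}
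For every non-elementary $\Gamma$, and without any growth condition, the following hold.
\begin{enumerate}
\item Forms $f_1,\dots,f_\nu$ are algebraically independent over $\cK$ if and only if they are linearly independent over $\C$ modulo $\cE$.
\item If $\cA'$ is a graded complement of $\cN$ in $\cA$, then the multiplication map
\[
\cN^+\otimes_\C\cN^-\otimes_\C\mathrm{Sym}(\cA')\to C^\infty(\HH)
\]
is injective.
\end{enumerate}
\end{thm}

\begin{rmk*}
The identity $y^sy^{s'}=y^{s+s'}$ shows that the hypothesis on $\Gamma$ cannot be dropped. For weak $f\in\cE^+$, the series $f^{\hol}$ is an iterated primitive of a quasimodular form, up to finitely many terms. We do not study the relations among such elements of $\cD$. For $\SL(\Z)$, see Matthes \cite{Mat1,Mat2}.
\end{rmk*}

In depth one, Theorem \ref{Main2} gives the following statement on mock modular forms.

\begin{cor}\label{cor}
Let $\Gamma$ be as in Theorem $\ref{Main2}$, and let $f_1,\dots,f_\nu$ be harmonic weak forms of weights $k_i\notin\{0,-1,-2,\dots\}$. If $1,\xi_{k_1}f_1,\dots,\xi_{k_\nu}f_\nu$ are linearly independent, then the $f_i^{\hol}$ and all their derivatives are algebraically independent over $\cD$.
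\end{cor}

The earlier results on polyharmonic forms that we know of concern linear relations. Forms of moderate growth were studied by Lagarias-Rhoades \cite{LR} and Andersen-Lagarias-Rhoades \cite{ALR}, and Theorem \ref{Mthm} was carried over to Kohnen's plus space in \cite{M2}. Alfes-Neumann, Burban and Raum \cite{ABR} classified the Harish-Chandra modules generated by polyharmonic weak Maass forms. Algebraic independence has been studied for iterated primitives of modular forms by Brown \cite{B2}, Matthes \cite{Mat1,Mat2} and Pa\c{s}ol-Zudilin \cite{PZ}. These primitives lie in $\cD$, and the real analytic forms built from Eichler integrals in \cite{B3} lie in $\cK$. Our treatment of $\cE/\cN$ uses a Zariski closure argument of the kind found in \cite{B2}. The continuation to two variables is due to Vekua \cite{V}, and holomorphic continuation of eigenfunctions was used to bound triple products by Sarnak \cite{S} and Bernstein-Reznikov \cite{BR}. We also borrow the use of K\"ahler differentials from Ax \cite{Ax}.\\

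The main idea is to let $w$ tend to the limit set of a Schottky subgroup, where the growth at the cusps is invisible. There a form of weight $k$ has roughly $k/2$ derivatives in $w$, so the variables of least weight in a polynomial relation are too rough to be cancelled by the others. Section \ref{s2} constructs the boundary values, and Section \ref{s3} proves their independence. In Section \ref{s4} we compare them with holomorphic parts and prove Theorem \ref{Main2} and Corollary \ref{cor}. Theorems \ref{Main3} and \ref{Main1} are proved in Sections \ref{s5} and \ref{s6}, and Section \ref{s7} contains examples.

\section{Forms as functions of two variables}\label{s2}

\subsection{The Maass operators}
We write $\doteq$ for equality up to a nonzero constant, and put $t:=1/(z-\bar z)$. The operators $R$ and $L$ commute with the slash action and change the weight by $2$ and $-2$. In weight $k$ we have $RL=\Delta_k$ and $LR=\Delta_k+k$. Hence the Casimir operator $C:=\Delta_k-k(k-2)/4$ commutes with $R$ and $L$, the spaces $\cN^\pm$ and $\cE^\pm$ are stable under $R$ and $L$, and
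\begin{align}\label{LR}
L^jR^j=\prod_{i=1}^j\bigl(\Delta_k+i(k+i-1)\bigr).
\end{align}
If $f$ has weight $k$, then $f^\dagger:=y^k\bar f$ has weight $-k$. We have $(Rf)^\dagger\doteq L(f^\dagger)$ and $(Lf)^\dagger\doteq\xi_kf$.

Let $\cO_k^+$ (resp.\ $\cO_k^-$) be the space of functions of weight $k$, not necessarily modular, which are killed by a power of $L$ (resp.\ $R$). These are the finite sums $\sum_{j\ge0}h_jt^j$ (resp.\ $\sum_{j\ge0}\overline{h_j}y^{-k}t^j$) with $h_j$ holomorphic on $\HH$. We call the largest $j$ that occurs the degree. A direct calculation gives
\begin{align}\label{tri}
\begin{split}
\Delta_k(ht^j)&=j(k-1-j)ht^j+jh't^{j-1},\\
\Delta_k(\bar hy^{-k}t^j)&=-(j+1)(k+j)\bar hy^{-k}t^j-j\overline{h'}y^{-k}t^{j-1}.
\end{split}
\end{align}
We call a function polyharmonic if a power of $\Delta_k$ kills it.

\begin{lmm}\label{near}
Let $f$ be a polyharmonic form of weight $k$.
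\begin{enumerate}
\item If $k\notin\Z_{\le0}$ and $f\in\cE^+$, then $f\in\cN^+$.
\item If $f\in\cN^+$ is not holomorphic, then $k\in\Z_{\ge2}$ and $f$ has degree $k-1$. Its leading coefficient $h$ is modular of weight $2-k$, and $\Delta_kf\doteq h^{(k-1)}$. If moreover $f$ is harmonic, then $k=2$ and $h$ is constant.
\end{enumerate}
\end{lmm}

\begin{proof}
(1) The polynomial in $\Delta_k$ in (\ref{LR}) has nonzero constant term. So $f$ is obtained from $L^jR^jf\in\cN^+$ by applying a polynomial in $\Delta_k$.

(2) By (\ref{tri}), a polyharmonic element of $\cO_k^+$ has degree $0$ or $k-1$. Thus $h\doteq L^{k-1}f$, and $\Delta_kf$, which has smaller degree, is holomorphic. Writing $f=\sum h_jt^j$, we get $h_j\doteq h_{j+1}'$ for $1\le j\le k-2$ and $\Delta_kf=h_1'\doteq h^{(k-1)}$. If this vanishes, $h$ is a $\Gamma$-invariant vector in $\mathrm{Sym}^{k-2}\C^2$. As a non-elementary group is Zariski dense in $\SL(\C)$, this forces $k=2$.
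\end{proof}

By a \emph{module} we mean a graded space $V=\bigoplus V_k$ generated under $R$, $L$ and $\dagger$ by finitely many functions, not necessarily modular, each killed by a nonzero polynomial in the Laplacian of its weight. Its weights lie in finitely many classes modulo $2$, each $V_k$ has finite dimension, and a nonzero polynomial in $C$ kills $V$. Since $RL=C+k(k-2)/4$ and $LR=C+k(k+2)/4$, there is a $k_0>2$ such that
\begin{align}\label{bij}
R:V_k\to V_{k+2}\quad\text{and}\quad L:V_{k+2}\to V_k\quad\text{are bijective for }k\ge k_0.
\end{align}

\subsection{The holomorphic extension}

\begin{lmm}[Vekua]\label{ext}
If $f$ belongs to a module, there is a unique holomorphic function $f(z,w)$ on $\HH\times\HH^-$ with $f(z,\bar z)=f(z)$.
\end{lmm}

\begin{proof}
A basis $\mathbf f$ of $V_k$ satisfies the elliptic system $\mathbf f_{zw}+kt\,\mathbf f_w=t^2A\mathbf f$, where $w=\bar z$ and $A$ is a constant matrix. So it is real analytic, and it extends to $U\times U^-$ for all small rectangles $U$, where $U^-$ is the mirror image of $U$. On a product of convex domains in $\HH\times\HH^-$, the Goursat problem for this system has a unique holomorphic solution, given by successive approximation \cite[Chapter I]{V}. Suppose that $\mathbf f$ extends for two overlapping rectangles whose union $U$ is a rectangle, and let $p$ lie in both. The data $\mathbf f(z,\bar p)$ and $\mathbf f(p,w)$ are then defined on $U$ and $U^-$, and the corresponding solution extends $\mathbf f$ to $U\times U^-$. In finitely many steps we reach any relatively compact rectangle.
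\end{proof}

From now on $t=1/(z-w)$, $Y:=(z-w)/2i$, $y=\mathrm{Im}\,z$ and $v:=-\mathrm{Im}\,w$. All identities extend to two variables. In particular, a form satisfies $f(\gamma z,\gamma w)=(cz+d)^kf(z,w)$, and
\begin{align*}
R=\partial_z+kt,\qquad\partial_w=t^2L,\qquad f^\dagger(z,w)=Y^k\,\overline{f(\bar w,\bar z)}.
\end{align*}
For fixed $z$, the operator $L$ is $d/dt$.

\subsection{Boundary values}
Let $d$ be the hyperbolic distance between $z$ and $\bar w$, so that $\rho:=4yv/|z-w|^2=\cosh^{-2}(d/2)\asymp e^{-d}$.

\begin{lmm}\label{bound}
Let $V$ be a module, and let $\Omega\subset\HH$ be an open, hyperbolically convex set on which $y^{k/2}f(z)$ is bounded for every $k$ and $f\in V_k$. Then, for $f\in V_k$ and $z,\bar w\in\Omega$,
\begin{align}\label{est}
y^{k/2}|f(z,w)|\ll\begin{cases}1&\text{if }k>0,\\1+d&\text{if }k=0,\\e^{-kd/2}&\text{if }k<0.\end{cases}
\end{align}
If $k>0$ and $\bar w$ tends within $\Omega$ to an ideal point $b$, then $f(z,w)$ converges locally uniformly in $z\in\Omega$. The limit $f(z,b)$ is continuous in $b$.
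\end{lmm}

\begin{proof}
Put $\|f\|:=y^{k/2}|f|$. Then $\|f^\dagger\|(z,w)=\rho^{-k/2}\|f\|(\bar w,\bar z)$. If $w$ moves with unit hyperbolic speed, the derivative of $y^{k/2}f(z,w)$ has absolute value $\frac14\rho\|Lf\|$. Fix a norm on each $V_k$ and a compact geodesic segment in $\Omega$. Let $\mu_k(d)$ be the supremum of $\|f\|(z,w)$ over the unit ball of $V_k$ and over the points $z,\bar w$ of the segment at distance at most $d$. With constants independent of the segment, we obtain
\begin{align*}
\mu_k(d)\ll1+\int_0^de^{-s}\mu_{k-2}(s)\,ds,\qquad\mu_{-k}(d)\ll e^{kd/2}\mu_k(d)\quad(k\ge0).
\end{align*}
Therefore $\mu_k(d)\ll1+\int_0^de^{-ks/2}\mu_{2-k}(s)\,ds$ for $0\le k\le2$. If $0<k<2$, Gronwall's inequality shows that $\mu_k+\mu_{2-k}$ is bounded. Also $\mu_0(d)\ll1+d\mu_2(d)$, so $\mu_2(d)\ll1+\int_0^dse^{-s}\mu_2(s)\,ds$, and $\mu_2$ is bounded. The two displayed inequalities now give (\ref{est}) for all $k$.

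For $k>0$ it follows that $\rho\|Lf\|\ll e^{-\eta d}$ with some $\eta>0$. Integrating along the geodesic segment from $\bar w$ to $\bar w'$, we get $y^{k/2}|f(z,w)-f(z,w')|\ll e^{-\eta D}$, where $D$ is the distance from $z$ to this segment. Since $D\to\infty$ when both endpoints approach $b$, the remaining assertions follow.
\end{proof}

\section{Independence on the limit set}\label{s3}
Let $V\subset\cA$ be a module. Choose a subgroup $\Gamma'\subset\Gamma$ whose image is a Schottky group of rank two. Its limit set $\Lambda$ is a Cantor set in which every orbit is dense, and the convex hull of $\Lambda$ is compact modulo $\Gamma'$. So Lemma \ref{bound} applies to the neighborhood of any fixed radius of this hull. Thus $f(\cdot,b)$ is holomorphic on $\HH$ for $b\in\Lambda$ and $f$ of positive weight. Using $\dagger$, we likewise obtain $f(b,\cdot)$ on $\HH^-$ for $f$ of negative weight.

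Let $\Phi$ be a polynomial in forms of positive weight with coefficients in $\cM_z[t]$, and suppose that it is modular for $\Gamma'$. The set of $b\in\Lambda$ with $\Phi(\cdot,b)\equiv0$ is closed and invariant. Hence
\begin{align}\label{all}
\Phi(\cdot,b)\equiv0\text{ for one }b\in\Lambda\quad\Longrightarrow\quad\Phi(\cdot,b)\equiv0\text{ for all }b\in\Lambda.
\end{align}

\subsection{Two linear lemmas}
In this subsection and the next, we assume after a conjugation that an element of $\Gamma'$ acts by $z\mapsto\kappa z$ with $0<\kappa<1$. Then $0,\infty\in\Lambda$, and a modular function of weight $k$ satisfies
\begin{align}\label{scale}
f(\kappa z,\kappa w)=e^{k\lambda}f(z,w),
\end{align}
where $\lambda$ is a constant with $|e^\lambda|=\kappa^{-1/2}$. Fix a nonempty open and closed subset $\Lambda_0$ of $\Lambda$ which avoids $0$ and $\infty$. Let $T$ be its convex hull in $\HH^-$, fix $w_*\in T$, and put $T^*:=T\cup\Lambda_0$. This is a compact subset of $\C\setminus\{0\}$.

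\begin{lmm}\label{elem}
Fix $z\in\HH\cup\{0\}$, and let a prime denote $d/dt$. For holomorphic functions on $\HH^-$, the following hold.
\begin{enumerate}
\item If $h^{(N)}\ll v^{\sigma-N}$ on $T$ for some $N\ge1$ and $\sigma>0$, then $h$ extends continuously to $T^*$.
\item If $h$ and $h'$ are continuous on $T^*$ and $h=0$ on $\Lambda_0$, then $h'=0$ on $\Lambda_0$.
\item If $h_0,h_1,\dots$ are continuous on $T^*$, vanish on $\Lambda_0$, and satisfy $h_{j+1}'=h_j$, then $h_0\equiv0$.
\end{enumerate}
\end{lmm}

\begin{proof}
(1) This is the classical argument of Hardy and Littlewood. We may assume $\sigma<1$. On a geodesic in $T$ issuing from $w_*$, with arc length $s$, we have $v\asymp e^{-s}$ and $|dt|\asymp e^{-s}ds$. After $N-1$ integrations we get $h'\ll v^{\sigma-1}$. So the hyperbolic gradient of $h$ is $O(e^{-\sigma s})$, and we conclude as in Lemma \ref{bound}.

(2) Each $b\in\Lambda_0$ is a limit of other points $b'\in\Lambda_0$. Integration along the semicircle from $b$ to $b'$ gives $0=(h'(b)+o(1))(t(b')-t(b))$.

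(3) On such a semicircle, integration by parts gives $\int h_0t^j\,dt=0$ for all $j\ge0$. Polynomials are dense in the continuous functions on a proper circular arc or a segment. So $h_0$ vanishes on the semicircle, and hence everywhere.
\end{proof}

\begin{lmm}\label{Z}
If $k\ge k_0$, $f\in V_k$, and $f(\cdot,b)\equiv0$ for some $b\in\Lambda$, then $f=0$.
\end{lmm}

\begin{proof}
By (\ref{all}), such $f$ form a subspace $Z_k$. Locally uniform convergence gives $RZ_k\subset Z_{k+2}$, and Lemma \ref{elem} (2) gives $LZ_{k+2}\subset Z_k$. Both maps are injective by (\ref{bij}), hence bijective. Thus $L^{-j}f\in Z_{k+2j}$ for all $j$. Now apply Lemma \ref{elem} (3) to $h_j=(L^{-j}f)(z,\cdot)$ for each $z\in\HH$.
\end{proof}

Let $k>0$, $f\in V_k$, and let $N>k/2$ be an integer. Then $L^Nf$ has negative weight, and (\ref{est}) reads
\begin{align}\label{neg}
(L^Nf)(z,w)\ll v^{k/2-N}|z-w|^{2N-k}.
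\end{align}
Take $z=0$, so that $t=-1/w$, and let $h_f$ be a solution of $d^Nh_f/dt^N=(L^Nf)(0,w)$ on $\HH^-$. Up to a polynomial in $t$, it does not depend on $N$ or on any other choice. It is continuous on $T^*$ by Lemma \ref{elem} (1). We put
\begin{align*}
W_k:=\{f\in V_k\mid h_f\text{ agrees on }\Lambda_0\text{ with a polynomial in }t\}.
\end{align*}

\begin{lmm}\label{W}
There is a $k_*\ge k_0$ such that $W_k\subset\cN^+$ for all $k\ge k_*$.
\end{lmm}

\begin{proof}
For $f\in W_k$ we normalize $h_f$, uniquely, to vanish on $\Lambda_0$. If $f\in W_{k+2}$ with $k>0$, then $h_f'$ is one of the choices for $h_{Lf}$, and it vanishes on $\Lambda_0$ by Lemma \ref{elem} (2). So $Lf\in W_k$ and $h_{Lf}=h_f'$. By (\ref{bij}), $\dim W_{k+2}\le\dim W_k$ for $k\ge k_0$. Hence there is a $k_*$ such that $L:W_{k+2}\to W_k$ is bijective for $k\ge k_*$.

For such $k$ and $f\in W_k$, Lemma \ref{elem} (3), applied to the $h_{L^{-j}f}$, gives $h_f\equiv0$. Thus $(L^Nf)(0,\cdot)\equiv0$ for all large $N$. Lemma \ref{Z}, applied to $(L^Nf)^\dagger$ with $2N-k\ge k_0$, yields $L^Nf=0$.
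\end{proof}

\subsection{Large weights}

\begin{prp}\label{key}
Let $f_1,\dots,f_\nu\in V$ have weights $\ge k_*$ and be linearly independent modulo $\cN^+$. Let $P\ne0$ be a polynomial whose coefficients are $\Gamma'$-modular elements of $\cM_z[t]$, such that all terms of $\Phi:=P(f_1,\dots,f_\nu)$ have the same weight $K$. Then $\Phi(\cdot,b)\not\equiv0$ for every $b\in\Lambda$.
\end{prp}

\begin{proof}
Take a counterexample $P$ of least total degree. By (\ref{all}), $\Phi(\cdot,b)\equiv0$ for all $b\in\Lambda$. Since $\Lambda$ is infinite, $P$ has positive degree. Let $m$ be the least weight of a variable occurring in $P$, let $I$ be the set of $i$ such that $f_i$ has weight $m$, and put $\Phi_i:=(\partial P/\partial X_i)(f_1,\dots,f_\nu)$. By minimality there is a $z_0\in\HH$, not a pole of the coefficients, such that the numbers $c_i:=\Phi_i(z_0,\infty)$ ($i\in I$) are not all zero. Then $f:=\sum_{i\in I}c_if_i\notin\cN^+$. We show that $f\in W_m$, contrary to Lemma \ref{W}.

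Let $N:=\lfloor m/2\rfloor+1$. The Leibniz rule gives
\begin{align*}
L^N\Phi=\sum_{i\in I}\Phi_i\cdot L^Nf_i+\Psi.
\end{align*}
In each term of $\Psi$, all factors $L^jf_i$ have weight $\ge0$, except for at most one factor $L^Nf_i$, whose weight exceeds $m-2N$. The coefficients and their $t$-derivatives are bounded when $z=z_0$. Since $m-2N<0$, (\ref{est}) gives
\begin{align}\label{Psi}
\Psi(z_0,w)\ll e^{(N-m/2-\eta)d}
\end{align}
on the convex hull of $\Lambda$, for some $\eta>0$.

Put $z_n:=\kappa^nz_0$, $t_n:=1/(z_n-w)$ and $\varphi_n(w):=e^{-n(K-m)\lambda}\Phi(z_n,w)$. The functions $\Phi_i$ and $\Psi$ have weights $K-m$ and $K-2N$. So (\ref{scale}) gives
\begin{align*}
\frac{d^N\varphi_n}{dt_n^N}=\sum_{i\in I}\Phi_i(z_0,\kappa^{-n}w)\,(L^Nf_i)(z_n,w)+e^{n(m-2N)\lambda}\Psi(z_0,\kappa^{-n}w).
\end{align*}
For $w\in T$, the pair $(z_0,\kappa^{-n}w)$ has $e^{-d}\asymp\kappa^nv$. By (\ref{Psi}), the last term is $O(\kappa^{n\eta}v^{m/2-N})$. The factor $\Phi_i(z_0,\kappa^{-n}w)$ is bounded and tends to $c_i$. Together with (\ref{neg}), this shows that $d^N\varphi_n/dt_n^N$ is $O(v^{m/2-N})$ on $T$ uniformly in $n$, and tends to $(L^Nf)(0,w)$.

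Let $b\in\Lambda_0$. Taylor's formula along the geodesic from $w_*$ to $b$ gives
\begin{align*}
0=\varphi_n(b)=p_n(t_n(b))+\int_{w_*}^b\frac{(t_n(b)-t_n)^{N-1}}{(N-1)!}\,\frac{d^N\varphi_n}{dt_n^N}\,dt_n,
\end{align*}
where $p_n$ is a polynomial of degree $<N$ independent of $b$. Indeed, all points of the ray beyond $w$ are within Euclidean distance $O(v)$ of $w$. So the integrand is $O(v^{m/2-1})$, uniformly in $n$ and in the upper endpoint, and we may let that endpoint tend to $b$. By dominated convergence again, the integral tends to $h_f(b)$ as $n\to\infty$, where $h_f$ is chosen to vanish to order $N$ at $w_*$. Thus $p_n(t_n(b))\to-h_f(b)$ for all $b\in\Lambda_0$. Interpolation at $N$ points of $\Lambda_0$ shows that $p_n$ converges to a polynomial $p$. Hence $h_f=-p(t)$ on $\Lambda_0$, that is, $f\in W_m$.
\end{proof}

\subsection{Small weights}
We pass to arbitrary weights by means of two standard facts in characteristic zero. A family is algebraically independent over a subfield $K$ of a field $F$ if and only if its differentials are linearly independent in $\Omega_{F/K}$. A family which is differentially independent over a differential field remains so over any differentially algebraic extension of it \cite[Chapter II]{K}.

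\begin{lmm}\label{desc}
Let $\C\subset E\subset F$ be differential fields with a $\C$-linear derivation $\partial$, and let $K$ consist of the elements of $F$ which are differentially algebraic over $E$. Let $\tau\in E$, and let $\phi:V\to F$ be a linear map such that
\begin{enumerate}
\item[(a)] $\phi(Rf)=(\partial+k\tau)\phi(f)$ for $f\in V_k$,
\item[(b)] $\phi(V\cap\cN^+)\subset K$,
\item[(c)] forms of weights $\ge k_*$ which are linearly independent modulo $\cN^+$ have images which are algebraically independent over $E$.
\end{enumerate}
Then $\phi(V\cap\cE^+)\subset K$, and the kernel of $F\otimes_\C V\to\Omega_{F/K}$, $c\otimes f\mapsto c\,d\phi(f)$, is $F\otimes(V\cap\cE^+)$.
\end{lmm}

\begin{proof}
The first assertion follows from (a) and (b). Put $\bar V:=V/(V\cap\cE^+)$, on which $R$ is injective, and let $B$ be the kernel of $F\otimes\bar V\to\Omega_{F/K}$.

For $k\ge k_0$, the maps (\ref{bij}) restrict to injections, hence bijections, between $V_k\cap\cN^+$ and $V_{k+2}\cap\cN^+$. So $V_k\cap\cE^+=V_k\cap\cN^+$. Choose forms $g_i$ giving a basis of $\bigoplus_{k_*\le k<k_*+2}\bar V_k$. Then the $R^jg_i$ give a basis of $\bar V_{\ge k_*}$. By (a) and (c), the $\phi(g_i)$ are differentially independent over $E$, and therefore over $K$. Hence $B\cap(F\otimes\bar V_{\ge k_*})=0$.

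The Lie derivative along $\partial$ acts on $\Omega_{F/K}$. So $B$ is stable under
\begin{align*}
\nabla(c\otimes f):=(\partial c-k\tau c)\otimes f+c\otimes Rf\qquad(f\in\bar V_k).
\end{align*}
Suppose that $0\ne\omega\in B$. The operator $\nabla$ raises the highest weight by $2$ and does not lower the lowest weight. Thus the $\nabla^j\omega$ are linearly independent, and their weights are bounded below. They span a space of finite dimension modulo $F\otimes\bar V_{\ge k_*}$. So some nonzero combination of them lies in $F\otimes\bar V_{\ge k_*}$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{Main2}}\label{s4}
We rescale so that the cusp $\infty$ has width one. The Fourier indices $n$ of a form then lie in a coset of $\Z$. Let $V$ be a module generated by weak forms. By interior elliptic estimates on hyperbolic balls of radius one, all its elements are weak. For $f\in V$, let $f^\circ$ be the function obtained by deleting the Fourier terms with $|n|\le n_0$. This operation commutes with $R$, $L$ and $\dagger$, so the $f^\circ$ form a module.

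\begin{lmm}\label{cusp}
Let $n_0$ be sufficiently large. For all $f\in V_k$, the function $f^\circ$ decays exponentially as $y\to\infty$, the series $(\ref{holdef})$ is defined and converges on $\HH$, and $(Rf)^{\hol}=\partial_zf^{\hol}$. If $k>0$, then $f^{\hol}(z)=f^\circ(z,\infty)$.
\end{lmm}

\begin{proof}
Let $k$ be the weight of a generator, let $\mathbf f$ be a basis of $V_k$, and put $\mathbf u:=y^{k/2}\mathbf f^\circ$. Then
\begin{align*}
\mathbf u_{yy}=-\mathbf u_{xx}+iky^{-1}\mathbf u_x-y^{-2}A\mathbf u,
\end{align*}
where $A$ is the matrix of $C$. For large $n_0$, the function $\psi(y):=\int_0^1|\mathbf u|^2dx$ therefore satisfies $\psi''\ge n_0^2\psi$ for $y\ge1$. Also $\psi\ll e^{\alpha y}$ with $\alpha$ independent of $n_0$. If $n_0>\alpha$, the maximum principle gives $\psi\ll e^{-n_0y}$. Interior estimates now give the decay for all elements of the module.

Hence Lemma \ref{bound} applies to the $f^\circ$ on every horoball $\{y>\varepsilon\}$, and $f^\circ(\cdot,\infty)$ is holomorphic on $\HH$ for $k>0$. The coefficient $a(n,y)$ solves a linear differential equation which is singular only at $0$ and $\infty$. So it continues to the right half plane, and the $n$-th Fourier term of $f$ extends to
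\begin{align}\label{term}
\int_0^1f(z+u,w+u)e^{-2\pi inu}du=e^{2\pi nY}a(n,Y)\,q^n.
\end{align}
Take $z=i$ and let $w\to-i\infty$. We find that the $n$-th coefficient of $f^\circ(z,\infty)$ is $c_f(n)$ if $n>n_0$, and is $0$ otherwise.

Finally, let $k$ be arbitrary, and write the $n$-th terms of $f$ and $Rf$ as $\beta(y)q^n$ and $\beta_1(y)q^n$, where $n>n_0$. Then $(y^ke^{-4\pi ny}\beta)'=2iy^ke^{-4\pi ny}\beta_1$. Integrating from $y$ to $\infty$, we see that if $c_{Rf}(n)$ exists, then so does $c_f(n)$, and $c_{Rf}(n)=2\pi in\,c_f(n)$. Descending induction on $k$ completes the proof.
\end{proof}

The next lemma recovers a boundary value on $\Lambda$ from the holomorphic part. Let $\delta\in\Gamma'$ be hyperbolic, with attracting and repelling fixed points $a,b\in\R$.

\begin{lmm}\label{zoom}
If $k>2$ and $f\in V_k$, then $(f^{\hol}|_k\delta^n)(z)\to f(z,b)$ as $n\to\infty$, for every $z\in\HH$.
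\end{lmm}

\begin{proof}
Fix a sector $S:=\{z\mid|x-a|\le Ay,\ 0<y\le1\}$, and put $w_0:=a-i$. We claim that
\begin{align}\label{comp}
f^{\hol}(z)=f(z,w_0)+O(y^{1-k/2})\qquad(z\in S).
\end{align}
By (\ref{term}), $f(z,w_0)-f^\circ(z,w_0)$ is bounded on $S$. Since $S$ stays within a bounded distance of the axis of $\delta$, (\ref{est}) then gives $f^\circ(z,w_0)\ll y^{-k/2}$.

Let $w=a-iv$ with $v\ge1$, so that $|z-w|\asymp v$. Fix $\varepsilon>0$, and let $\mu(v)$ be the supremum of $y^{k/2}|f^\circ(z,w)|$ over the unit ball of $V_k$ and over $z\in S$ with $y\ge\varepsilon$. The constants below do not depend on $\varepsilon$. The function $g:=Lf^\circ$ has positive weight, so $g(x+i,w)$ is bounded by (\ref{est}). We integrate $\partial_z(Y^{k-2}g)=Y^{k-2}Rg$ from $x+i$ down to $z$, and obtain $g(z,w)\ll(1+\mu(v))y^{1-k/2}$. Since $\partial_wf^\circ=t^2g$, it follows that
\begin{align*}
f^\circ(z,w)-f^\circ(z,w_0)\ll y^{1-k/2}\int_1^v(1+\mu(u))\frac{du}{u^2}.
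\end{align*}
In particular $\mu(v)\ll1+\int_1^v\mu(u)u^{-2}du$, so $\mu$ is bounded by Gronwall's inequality. Letting $v\to\infty$ and $\varepsilon\to0$ proves (\ref{comp}).

Now fix $z\in\HH$. For large $n$ the points $\delta^nz$ lie in such a sector, and $\mathrm{Im}\,\delta^nz=y|J_n|^{-2}$, where $J_n$ is the automorphy factor of $\delta^n$ at $z$. By (\ref{comp}),
\begin{align*}
J_n^{-k}f^{\hol}(\delta^nz)=f(z,\delta^{-n}w_0)+O(|J_n|^{-2}),
\end{align*}
and the right-hand side tends to $f(z,b)$.
\end{proof}

We apply Lemma \ref{desc} with $E=\C$, $F=\cM_z$, $K=\cD$, $\tau=0$ and $\phi(f)=f^{\hol}$. Its conclusion gives both directions of Theorem \ref{Main2}. Condition (a) is part of Lemma \ref{cusp}.

Condition (b) is classical. Let $u$ be a nonconstant meromorphic function on the compactification of $\Gamma\backslash\HH$. It satisfies an algebraic Schwarzian equation, so $u\in\cD$. If $g\ne0$ is modular of weight $l$ and meromorphic, also at the cusps, then $(g'/g-lu''/2u')/u'$ is meromorphic on the compactification. It is thus algebraic over $\C(u)$, and so $g\in\cD$. A weak form $f=\sum h_jt^j\in\cN^+$ is a polynomial in the weight two function $t+u''/2u'$ with such coefficients $g$. Hence $h_0\in\cD$, and $f^{\hol}$ differs from $h_0$ by finitely many terms.

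For (c), let $f_1,\dots,f_\nu$ have weights $\ge k_*$ and be linearly independent modulo $\cN^+$. Suppose that $P(f_1^{\hol},\dots,f_\nu^{\hol})=0$ for a nonzero polynomial $P$ over $\C$, and let $P_0$ be its part of highest weight $K$. Evaluate the relation at $\delta^nz$, multiply by $J_n^{-K}$, and let $n\to\infty$. Since $|J_n|\to\infty$, Lemma \ref{zoom} gives $P_0(f_1(z,b),\dots,f_\nu(z,b))=0$ for all $z$. This contradicts Proposition \ref{key}, and Theorem \ref{Main2} is proved.

\begin{prp}\label{poly}
Let $f_1,\dots,f_\nu$ be polyharmonic weak forms of weights $k_i\notin\Z_{\le0}$, linearly independent modulo $\cN^+$. Then the $f_i^{\hol}$ and all their derivatives are algebraically independent over $\cD$.
\end{prp}

\begin{proof}
By Theorem \ref{Main2}, it suffices to show that the $R^jf_i$ are linearly independent modulo $\cE^+$. We may consider a relation in one weight and one generalized eigenspace of $C$. The weights $k_i$ involved are then congruent modulo $2$ and have the same value of $k_i(k_i-2)$. Two distinct weights with these properties are integers with sum $2$, which is excluded. So the relation reads $R^j\sum c_if_i\in\cE^+$ with all $f_i$ of the same weight. By Lemma \ref{near} (1), $\sum c_if_i\in\cN^+$, and all $c_i$ vanish.
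\end{proof}

By Lemma \ref{near} (2), $\xi_kf$ is constant for every harmonic $f\in\cN^+$. Hence Corollary \ref{cor} follows from Proposition \ref{poly}.

\section{Proof of Theorem \ref{Main3}}\label{s5}

\subsection{Forms modulo $\cE$}
Let $V\subset\cA$ be a module, and let $F$ be the field of meromorphic functions on $\HH\times\HH^-$. We apply Lemma \ref{desc} with $E=\cM_z(w)=\cM_z(t)$, $\partial=\partial_z$, $\tau=t$ and $\phi(f)=f$. Conditions (a) and (b) are clear.

Suppose that (c) fails, and take a relation $X_1+\sum_{j>1}a_jX_j=0$ over $E$ among monomials $X_j$ in the $f_i$, with as few terms as possible. Applying $\gamma\in\Gamma$ and subtracting, we see that each $a_j$ is modular, with $a_jX_j$ of the same weight as $X_1$. Let $Q\in\cM_z[t]$ be the monic least common denominator of the $a_j$. Since $t(\gamma z,\gamma w)=(cz+d)^2t-c(cz+d)$, it is modular of weight $2\deg Q$. After multiplication by $Q$, the relation contradicts Proposition \ref{key}.

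Thus Lemma \ref{desc} applies. We have $\cK=K\cap\sigma K$, where $(\sigma g)(z,w):=\overline{g(\bar w,\bar z)}$. Since $f^\dagger=Y^k\sigma f$ and $Y^k\in\cK$, the lemma also holds with $(K,\cE^+)$ replaced by $(\sigma K,\cE^-)$. Hence $V\cap\cE\subset\cK$, and the kernel of $F\otimes V\to\Omega_{F/\cK}$ lies in $(F\otimes\cE^+)\cap(F\otimes\cE^-)=F\otimes\cE$. This proves (1).

\subsection{Forms in $\cE$}
A sum $\sum_kg_k$ of modular functions of distinct weights vanishes only if each $g_k$ does, as we see by evaluating at $\delta^nz$ for a hyperbolic $\delta$ and letting $n\to\infty$. We may therefore record the weight by a new variable $\theta\in\C$, and identify a function $f$ of weight $k$ with $e^{-k\theta}f(z,w)$. The group acts by $(z,w,\theta)\mapsto(\gamma z,\gamma w,\theta+\log(cz+d))$, and
\begin{align*}
(z,w,\theta)\mapsto g=\begin{bmatrix}ze^\theta&wte^{-\theta}\\e^\theta&te^{-\theta}\end{bmatrix}\in\SL(\C)
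\end{align*}
is an equivariant local isomorphism. Under it, $R$, $L$ and the weight operator $-\partial_\theta$ become a basis of the left invariant vector fields. Put $\cO^\pm:=\bigoplus_k\cO_k^\pm$. The elements of $\cP:=\cO^+\cap\cO^-$ generate representations of finite dimension, so $\cP$ is the ring of polynomial functions on $\SL(\C)$.

\begin{lmm}\label{free}
The fields $\Frac\cO^+$ and $\Frac\cO^-$ are algebraically disjoint over $\Frac\cP$, and $\log Y$ is transcendental over their compositum.
\end{lmm}

\begin{proof}
Over $\Frac\cP=\C(z,w,e^\theta)$, the first field is generated by $\cM_z$ and the $e^{k\theta}$, and the second by $\cM_w$ and the $Y^ke^{k\theta}$, where $k\in\R$. The fields $\cM_z$ and $\cM_w$ are linearly disjoint over $\C$. Let $1,k_1,\dots,k_\nu$ be linearly independent over $\mathbb{Q}$. Then $e^\theta$ and the $e^{k_i\theta}$ are algebraically independent over the functions of $(z,w)$. So it suffices to show that $\log Y$ and the $Y^{k_i}$ are algebraically independent over $\cM_z\cM_w$.

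A relation would involve only a subfield of $\cM_z$ of some finite transcendence degree $s$ over $\C(z)$. Specialize it at $s+1$ generic points $w_j$. The $(s+1)(\nu+1)$ functions $\log(z-w_j)$ and $(z-w_j)^{k_i}$ would then have transcendence degree at most $s+(s+1)\nu$ over $\C(z)$. But their monodromy around the $w_j$ shows that they are algebraically independent.
\end{proof}

\begin{lmm}\label{split}
Every $f\in\cE$ of weight $k$ can be written as $f=f^++f^-+c\log Y$ with $f^\pm\in\cO_k^\pm$ and $c\in\C$, where $c=0$ unless $k=0$.
\end{lmm}

\begin{proof}
The class of $f$ in $\cE/\cN$ is killed by powers of $R$ and $L$ and by a polynomial in $C$. So it generates a representation of $\mathfrak{sl}_2$ of finite dimension. Let $\mathbf f$ be a column of forms lifting a basis of it. For $X=R,L,\partial_\theta$ we have $X\mathbf f\equiv A_X\mathbf f$ modulo $\cN$, with equality for $\partial_\theta$. The matrix coefficients of the representation form an invertible matrix $\Pi$ over $\cP$ with $X\Pi=A_X\Pi$. Hence each entry $u$ of $\Pi^{-1}\mathbf f$ has weight $0$, and
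\begin{align*}
Ru=a^++a^-,\qquad Lu=b^++b^-\qquad(a^\pm\in\cO_2^\pm,\ b^\pm\in\cO_{-2}^\pm).
\end{align*}
Since $RL=LR$ in weight $0$, the function $La^+-Rb^+=Rb^--La^-$ lies in the weight zero part $\cP_0$. On $\cP_0$ the operator $LR$ is diagonalizable with kernel $\C$. So this function equals $c+LRp$ with $c\in\C$ and $p\in\cP_0$. Choose $u^+\in\cO_0^+$ with $Lu^+=b^+$. Then $a^+-Rp-ct-Ru^+$ is killed by $L$. It is thus holomorphic, and we make it zero by adding its primitive to $u^+$. As $R\log Y=t$, we get $R(u-u^+-c\log Y)=a^-+Rp\in\cO^-$. Therefore $u\in\cO^++\cO^-+\C\log Y$.

It follows that $f=f^++f^-+p_1\log Y$ with $p_1\in\cP$. The action of $\gamma$ changes $\log Y$ by an element of $\cO_0^++\cO_0^-$. By Lemma \ref{free}, $p_1$ is $\Gamma$-invariant, and by Zariski density it is constant.
\end{proof}

\begin{prp}\label{fin}
Forms in $\cE$ which are linearly independent modulo $\cN$ are algebraically independent over the ring generated by $\cN^+$ and $\cO^-$. Moreover $\cN^+$ and $\cO^-$ are linearly disjoint over $\C$.
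\end{prp}

\begin{proof}
After a linear change in weight $0$, at most one of the forms involves $\log Y$, and by Lemma \ref{free} we may discard it. So let $\mathbf f=\mathbf f^++\mathbf f^-$ be a vector of $\nu\ge0$ forms. Then
\begin{align*}
\mathbf p_\gamma:=\mathbf f^+\circ\gamma-\mathbf f^+=\mathbf f^--\mathbf f^-\circ\gamma
\end{align*}
has entries in $\cP$. They have fixed weights and are killed by a fixed power of $L$, so they lie in a subspace $U\subset\cP$ of finite dimension which is stable under left translation. Thus $\Gamma$ acts on $\SL(\C)\times\C^\nu$ by $(g,\mathbf x)\mapsto(\gamma g,\mathbf x+\mathbf p_\gamma(g))$, through the algebraic group $\SL(\C)\ltimes U^\nu$. Let $\mathbf H$ be the Zariski closure of its image. It maps onto $\SL(\C)$, and the kernel is a translation stable subspace $U'\subset U^\nu$.

We claim that $\mathbf H$ acts transitively. Otherwise there is a vector $\mathbf c\ne0$ with $\mathbf c\cdot\mathbf p(1)=0$ for all $\mathbf p\in U'$, and then $\mathbf c\cdot\mathbf p=0$ by translation. So $\gamma\mapsto\mathbf c\cdot\mathbf p_\gamma$ extends to an algebraic cocycle of $\SL(\C)$. This is a coboundary, say $\mathbf c\cdot\mathbf p_\gamma=p\circ\gamma-p$ with $p\in U$. Then $\mathbf c\cdot\mathbf f=(\mathbf c\cdot\mathbf f^+-p)+(\mathbf c\cdot\mathbf f^-+p)\in\cN$, contrary to the hypothesis.

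The ideal of relations satisfied by $(g,\mathbf f^+)$ over $\Frac\cN^+$ is a proper ideal in the coordinate ring of $\SL\times\mathbb{A}^\nu$ over this field. It is stable under $\Gamma$, hence under $\mathbf H$, and so it is zero by transitivity. Thus $\Frac\cN^+$ and $\Frac\cP$ are algebraically disjoint over $\C$, and the entries of $\mathbf f^+$ are algebraically independent over their compositum. By Lemma \ref{free}, both statements remain true with $\cO^-$ in place of $\cP$. We may then replace $\mathbf f^+$ by $\mathbf f$. Finally, algebraic disjointness over the algebraically closed field $\C$ implies linear disjointness.
\end{proof}

Choose a homogeneous basis of $\cA'\cap\cE$, and extend it to one of $\cA'$. By (1), the added elements are algebraically independent over $\cK\supset\cE$. Together with Proposition \ref{fin}, this proves Theorem \ref{Main3} (2).

\section{Proof of Theorem \ref{Main1}}\label{s6}
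Put $H_k^{\infty}:=\bigcup_rH_k^{r,!}$ and $X_k:=H_k^\infty\cap\cN$. We recall from \cite[(1.1), Theorem 1.3, Proposition 4.2]{M1} that
\begin{align}\label{rec}
\xi_kF_{k,m,0}\doteq G_{2-k,-m,0},\qquad\Delta_kG_{k,m,1}\doteq G_{k,m,0},
\end{align}
that the $G_{k,m,0}$ with $0\le m\le\ell_k$ form a basis of the holomorphic modular forms of weight $k\ge2$, and that $G_{k,m,0}$ has a pole of exact order $|m|$ if $m<0$. The pole orders of the nonconstant elements of $M_{2-k}^!$ are exactly the positive integers greater than $\ell_k$. Hence, as in Guerzhoy \cite{G},
\begin{align}\label{quot}
\{G_{k,m,0}\mid|m|\le\ell_k\}\text{ is a basis of }M_k^!/\partial_z^{k-1}M_{2-k}^!\qquad(k\ge2).
\end{align}

Let $k\ge2$. By Lemma \ref{near} (1), we have $X_k=H_k^\infty\cap\cN^+=H_k^\infty\cap\cE$. Its elements are polynomials in $E_2^*$ with weakly holomorphic coefficients, so they lie in $\cK_0$. By Lemma \ref{near} (2), $\Delta_k$ maps $X_k$ into $\partial_z^{k-1}M_{2-k}^!$, and in particular $X_k\subset H_k^{3/2,!}$. The kernel is $M_k^!$ for $k\ge4$, and $M_2^!\oplus\C E_2^*$ for $k=2$. The map is onto. Indeed, for $h\in M_{2-k}^!$, (\ref{tri}) shows that projecting $h\cdot(E_2^*)^{k-1}$ to the generalized kernel of $\Delta_k$ preserves its leading coefficient. By Theorem \ref{Mthm}, (\ref{rec}) and (\ref{quot}), the members of $\cG$ of weight $k$ form a basis of $H_k^\infty/X_k$.

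Let $k\le0$. By (\ref{tri}), a polyharmonic element of $\cO_k^+$ is holomorphic, and a nonzero polyharmonic element of $\cO_k^-$ has degree $-k$. The latter is therefore harmonic and determined by its leading coefficient $\bar h$. If it is modular, so is $h$, of weight $k$. Conversely, for a holomorphic modular $h$ of weight $k$, consider its flip $h^\flat:=(R^{-k}h)^\dagger\in\cN^-$ (see \cite{BKR}). Its leading coefficient is $\doteq\bar h$, and Bol's identity $R^{1-k}=\partial_z^{1-k}$ gives $\xi_kh^\flat\doteq h^{(1-k)}$. So $h^\flat$ is harmonic. Thus each $f\in X_k$ has the form $h_0+h^\flat$ with $h_0,h$ holomorphic. Since $\xi_kf\in M_{2-k}^!$, we have $h\in M_k^!$, and then $h_0\in M_k^!$. We conclude that
\begin{align*}
X_k=M_k^!+(M_k^!)^\flat\subset H_k^{1,!}\cap\cK_0,\qquad\xi_kX_k=\partial_z^{1-k}M_k^!.
\end{align*}
As $\ell_{2-k}=-1-\ell_k$, Theorem \ref{Mthm}, (\ref{rec}) and (\ref{quot}) again show that the members of $\cG$ of weight $k$ form a basis of $H_k^\infty/X_k$.

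We next determine $H_k^\infty\cap\cE$ for $k\le0$. It contains $H_k^{1,!}$, because a harmonic $f$ satisfies $RLf=0$ and $LR^{1-k}f=0$. For $k=0$ it also contains $\tilde F_{0,0,1}$, which is $-\log(y|\eta(z)|^4)$ plus a constant by Kronecker's limit formula. Conversely, let $f\in H_k^\infty\cap\cE$. By Lemma \ref{split}, after subtracting a multiple of $\tilde F_{0,0,1}$ if $k=0$, we have $f=f^++f^-$ with $f^\pm\in\cO_k^\pm$. By projection we may take $f^\pm$ polyharmonic, and then both are harmonic. So $H_k^\infty\cap\cE$ is spanned by $X_k$ and those members of $\cG$ of weight $k$ which are listed in (2).

Now (2) follows from Theorem \ref{Main3} (1). The field $\cK_0(e^\theta)$ is contained in the field generated by $\cN^+$ and $\cO^-$. So Proposition \ref{fin} shows that the members listed in (2) are algebraically independent over $\cK_0$. Since $\cK_0\subset\cK$, (1) follows. The first assertion of (3) is Proposition \ref{poly}. The second holds for $k\ge2$ because the holomorphic parts of the elements of $X_k$ lie in $\cD$. For $k\le0$, we apply this to $R^{1-k}f\in H_{2-k}^\infty$. This completes the proof.

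\section{Examples}\label{s7}

(1) Weight $2$. The form $G_{2,-1,1}$ is one of the deleted members. By \cite{M1}, $\xi_2G_{2,-1,1}=\frac1{4\pi}\overline{(j-720)}$, where $j$ is the elliptic modular function. As $\xi_2E_2^*=3/\pi$, we get
\begin{align*}
G_{2,-1,1}(z)=\frac1{12}(j(z)-720)E_2^*(z)+c\,j'(z)
\end{align*}
with a constant $c$. In contrast, the harmonic forms $G_{2,m,1}$ with $m>0$, studied by Duke-Imamo\={g}lu-T\'oth \cite{DIT}, belong to $\cG$. Their holomorphic parts satisfy no algebraic differential relation, either separately or jointly.\\

(2) Weights $12$ and $-10$. Here $\ell_{12}=1$ and $\ell_{-10}=-2$. Of the infinitely many basis elements of weight $-10$ and depth $1$, only $F_{-10,m,0}$ with $m=-1,0,1$ belong to $\cG$. They lie in $\cK$, and are algebraically independent over $\cK_0$. Likewise, in weight $12$ and depth $3/2$, only $G_{12,m,1}$ with $m=-1,0,1$ remain. These three are algebraically independent even over $\cK$. No member of depth $\ge2$ is deleted in any weight.\\

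(3) Weights $1/2$ and $3/2$. Consider Ramanujan's mock theta function and the generating function of the Hurwitz class numbers,
\begin{align*}
f(q)=\sum_{n\ge0}\frac{q^{n^2}}{(1+q)^2\cdots(1+q^n)^2},\qquad\mathcal H(q)=\sum_{n\ge0}H(n)q^n.
\end{align*}
By Zwegers \cite{Zw}, Bringmann-Ono \cite{BO} and Zagier \cite{Za}, the series $q^{-1/24}f(q)$ and $\mathcal H(q)$ are the holomorphic parts of harmonic weak Maass forms of weights $1/2$ and $3/2$ on a common congruence subgroup. Their images under $\xi$ are nonzero theta series of weights $3/2$ and $1/2$. By Corollary \ref{cor}, $f(q)$, $\mathcal H(q)$ and all their derivatives are algebraically independent over $\cD$. In particular, neither series satisfies an analogue of Ramanujan's equations for $E_2$.

\begin{thebibliography}{99}
\bibitem{ABR} C. Alfes-Neumann, I. Burban, M. Raum, \emph{A classification of polyharmonic Maa\ss{} forms via quiver representations}, arXiv:2207.02278.
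\bibitem{ALR} N. Andersen, J. C. Lagarias, R. C. Rhoades, \emph{Shifted polyharmonic Maass forms for $\mathrm{PSL}(2,\Z)$}, arXiv:1708.01278.
\bibitem{Ax} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. 93 (1971).
\bibitem{BR} J. Bernstein, A. Reznikov, \emph{Analytic continuation of representations and estimates of automorphic forms}, Ann. of Math. 150 (1999).
\bibitem{BKR} K. Bringmann, B. Kane, R. C. Rhoades, \emph{Duality and differential operators for harmonic Maass forms}, Dev. Math. 28, Springer, 2013.
\bibitem{BO} K. Bringmann, K. Ono, \emph{The $f(q)$ mock theta function conjecture and partition ranks}, Invent. Math. 165 (2006).
\bibitem{B2} F. Brown, \emph{A class of non-holomorphic modular forms II: equivariant iterated Eisenstein integrals}, arXiv:1708.03354.
\bibitem{B3} F. Brown, \emph{A class of non-holomorphic modular forms III: real analytic cusp forms for $\SL(\Z)$}, arXiv:1710.07912.
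\bibitem{DIT} W. Duke, \"O. Imamo\={g}lu, \'A. T\'oth, \emph{Regularized inner products of modular functions}, Ramanujan J. 41 (2016).
\bibitem{DJ} W. Duke, P. Jenkins, \emph{On the zeros and coefficients of certain weakly holomorphic modular forms}, Pure Appl. Math. Q. 4 (2008).
\bibitem{G} P. Guerzhoy, \emph{Hecke operators for weakly holomorphic modular forms and supersingular congruences}, Proc. Amer. Math. Soc. 136 (2008).
\bibitem{K} E. R. Kolchin, \emph{Differential algebra and algebraic groups}, Academic Press, 1973.
\bibitem{LR} J. C. Lagarias, R. C. Rhoades, \emph{Polyharmonic Maass forms for $\mathrm{PSL}(2,\Z)$}, Ramanujan J. 41 (2016).
\bibitem{Mah} K. Mahler, \emph{On algebraic differential equations satisfied by automorphic functions}, J. Austral. Math. Soc. 10 (1969).
\bibitem{M1} T. Matsusaka, \emph{Polyharmonic weak Maass forms of higher depth for $\SL(\Z)$}, arXiv:1801.02146.
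\bibitem{M2} T. Matsusaka, \emph{Traces of CM values and cycle integrals of polyharmonic Maass forms}, arXiv:1805.02064.
\bibitem{Mat1} N. Matthes, \emph{On the algebraic structure of iterated integrals of quasimodular forms}, arXiv:1708.04561.
\bibitem{Mat2} N. Matthes, \emph{Iterated primitives of meromorphic quasimodular forms for $\SL(\Z)$}, arXiv:2101.11491.
\bibitem{PZ} V. Pa\c{s}ol, W. Zudilin, \emph{Magnetic (quasi-)modular forms}, Nagoya Math. J. 248 (2022).
\bibitem{S} P. Sarnak, \emph{Integrals of products of eigenfunctions}, Int. Math. Res. Not. (1994).
\bibitem{V} I. N. Vekua, \emph{New methods for solving elliptic equations}, North-Holland, 1967.
\bibitem{Za} D. Zagier, \emph{Nombres de classes et formes modulaires de poids $3/2$}, C. R. Acad. Sci. Paris 281 (1975).
\bibitem{Zw} S. Zwegers, \emph{Mock $\vartheta$-functions and real analytic modular forms}, Contemp. Math. 291 (2001).
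\end{thebibliography}

\end{document}
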